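\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^{d}}
\newcommand{\Rdo}{\mathbb R^{d}_{0}}
\newcommand{\Rdp}{\mathbb R^{d}_{+}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[A short proof of Pitt and Boas inequalities]{A short proof of the product Pitt inequality and the signed Boas equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pitt's inequality; Boas equivalence; Vitali variation; General monotone functions; Product weights}
\subjclass[2020]{Primary 42B10; Secondary 26B30, 26D10}

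\begin{abstract}
We give a short proof of Tokmagambetov's product-weight Pitt inequality and signed Boas
equivalence for general monotone functions on $\mathbb R^d$. It rests on two elementary
properties of the tail $V$ of the Vitali variation of $f$: alternating sums of $f$ are
bounded by $V$, and increments of $f$ are bounded by decrements of $V$. The first reduces
the Pitt inequality to one application of Young's inequality. The second reduces the
reverse estimate to one absorption. The proof includes $p=1$, and an additional
interpolation step gives the converse for nonintegrable data, which had been left open.
\end{abstract}

\maketitle

\section{Introduction}
We consider the Fourier transform $\widehat f(\xi)=\int_{\Rd}f(x)e^{ix\cdot\xi}dx$ of
complex functions in the classes $GM(\Rdo;\tau,\kappa)$ of Tokmagambetov \cite{Tok}.
For such a function, the Vitali variation $V(x)$ over the set
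$\{y:|y_j|\ge|x_j|\text{ for all }j\}$ is dominated by a weighted integral of $|f|$ over
a larger set of the same shape. Section~\ref{S:var} recalls the definition, and
Section~\ref{S:FT} the meaning of $\widehat f$ when $f\notin L^1$.
We put $w_a(x)=\prod_j|x_j|^{a_j}$.

The main theorem of that paper, \cite[Theorem 6.2]{Tok}, is the Pitt inequality
\begin{equation}\label{E:pitt}
\begin{gathered}
 \|w_\alpha\widehat f\|_q\lesssim\mathcal R(f):=\Big\|f(x)\prod_j|x_j|^{\beta_j(x_j)}\Big\|_p,\\
 \beta_j(t)=2-\alpha_j-\frac1p-\frac1q-
 \begin{cases}\tau_j,&|t|<1,\\ \kappa_j,&|t|\ge1,\end{cases}
\end{gathered}
\end{equation}
for $1<p\le q<\infty$ and $-1/q<\alpha_j<1-1/q$. Its companion,
\cite[Theorem 7.8 and Corollary 7.9]{Tok}, treats $q=p$ and $\tau_j=\kappa_j=1$:
\begin{equation}\label{E:boas}
 \|w_\alpha\widehat f\|_p\asymp\|w_\beta f\|_p,\qquad \beta_j=1-2/p-\alpha_j,
\end{equation}
whenever the right side is finite or $f\in L^1$. Theorems~\ref{T:pitt} and~\ref{T:boas}
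below reprove both statements in full and admit $p=1$. No result of \cite{Tok} is used.
Theorem~\ref{T:open} is a supplement. It shows that \eqref{E:boas} holds under the sole
condition used in \cite{Tok} to define $\widehat f$, which answers the question in
\cite[Remark 7.10]{Tok}.

These inequalities descend from Pitt's theorem \cite{Pit} and from Boas' conjecture on
monotone functions \cite{Boa}, proved by Sagher \cite{Sag}. Liflyand and Tikhonov
\cite{LT08,LT12} extended the theory to nonnegative general monotone functions, and the
case $d=1$ of \eqref{E:pitt} is in \cite{Tok25}. Sign changes were allowed by Dyachenko,
Mukanov and Tikhonov \cite{DMT} for series and by Debernardi \cite{Deb} for
one-dimensional and radial transforms. See \cite{Oga} for double series and \cite{MN}
for complex coefficients.

Several of our ingredients are known. Folding an oscillatory integral onto a half-period
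is the classical Leibniz argument for monotone functions. The bound on increments is the
inequality behind the Jordan decomposition; see \cite{AD} for several variables.
The majorant of Proposition~\ref{P:FT} appears, up to constants, in
\cite[Section 3]{Tok26}, for Abel transforms of even functions represented by Radon
measures. That paper also derives Hardy inequalities from Young's inequality, and
Lemma~\ref{L:P} with $q=p$ is \cite[Lemma 7.3]{Tok}. Comparing $f$ with its averages is
the basis of \cite{Deb,MN}, and the plan of absorbing the oscillation of $f$ on thin boxes
is taken from \cite{Tok}.

The simplification lies in working with the single function $V$. For \eqref{E:pitt},
folding gives
\[
 |\widehat f(\xi)|\le\int_{0<x_j<\pi/|\xi_j|}V(x)\,dx,
\]
and Tonelli's theorem turns the right side into one multiplicative convolution. This
replaces the partial variations, the iterated Stieltjes integration by parts, the $2^d$
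separate norm estimates and the two rounds of Hardy inequalities in \cite{Tok}.
For \eqref{E:boas}, $f(x)$ differs from its average over the box between $x$ and
$\lambda x$ by at most $V(x)-V(\lambda x)$. This error has small norm for $\lambda$ near
$1$, because $(A-B)^p\le A^p-B^p$ when $A\ge B\ge0$. We therefore need no expansion in
mixed differences, no geometric grid, no weak convergence and no iteration.
Except in Section~\ref{S:open}, the constants in $\lesssim$ and $\asymp$ depend only on
$d$, the exponents, and the constants $C,m$ of Definition~\ref{D:GM}.

\section{Hardy variation and general monotone functions}\label{S:var}
\subsection{Notation}
Let $\Rdo=(\R\setminus\{0\})^d$, $\Rdp=(0,\infty)^d$ and $\one=(1,\dots,1)$.
Products, quotients, absolute values and inequalities of vectors are taken coordinatewise,
and $(a,b)$, $[a,b)$ denote boxes. For a multi-index $k$ we write
$(-1)^k=(-1)^{k_1+\dots+k_d}$. Under multiplication $\Rdo$ is an abelian group with Haar
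measure $d^*x=dx/w_\one(x)$.

\subsection{The tail variation}
For $g:\Rdp\to\mathbb C$ and $a<b$ in $\Rdp$, the mixed difference of $g$ is
\begin{equation}\label{E:mu}
 \mu([a,b))=\sum_{\epsilon\in\{0,1\}^d}(-1)^\epsilon g(c^\epsilon),\qquad
 c^\epsilon_j=\begin{cases}a_j,&\epsilon_j=0,\\ b_j,&\epsilon_j=1.\end{cases}
\end{equation}
The Vitali variation $v_g(x)$ of $g$ on $[x,\infty)$ is the supremum of $\sum_B|\mu(B)|$,
where $B$ runs over the cells of a finite grid on a bounded box in $[x,\infty)$.
For $f:\Rdo\to\mathbb C$ put
\[
 f_\sigma(x)=f(\sigma x),\qquad V(x)=\sum_{\sigma\in\{-1,1\}^d}v_{f_\sigma}(|x|).
\]

\begin{defi}[\cite{Tok}]\label{D:GM}
A measurable $f$ belongs to $HBV_0(\Rdo)$ if $V$ is finite on $\Rdo$ and $f(x)\to0$
whenever one $|x_j|$ tends to infinity while the other coordinates stay fixed.
Let $\tau\le\kappa$ in $\Rd$ and $W(y)=\prod_j(|y_j|^{\tau_j}+|y_j|^{\kappa_j})$.
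Such an $f$ belongs to $GM(\Rdo;\tau,\kappa)$ if, for some $C>0$ and $m\ge1$,
\begin{equation}\label{E:GM}
 V(x)\le C\int_{|y|\ge|x|/m}\frac{|f(y)|}{W(y)}\,dy,\qquad x\in\Rdo.
\end{equation}
The integral is allowed to be infinite.
\end{defi}

From now on $f\in HBV_0(\Rdo)$, $g$ is one of the functions $f_\sigma$, and $v=v_g$.

\begin{lemma}\label{L:var}
Let $x,h\in\Rdp$, $y\ge x$ and $N\in\mathbb N_0^d$. Then
\begin{enumerate}
\item[(i)] $\big|\sum_{0\le k\le N}(-1)^kg(x+kh)\big|\le v(x)$;
\item[(ii)] $|g(x)-g(y)|\le v(x)-v(y)$;
\item[(iii)] $v(y)\to0$ as $\max_jy_j\to\infty$ with $y\ge x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $g=0$ at points with an infinite coordinate, so that \eqref{E:mu} makes sense for
$b_j\le\infty$. Since $\mu$ is additive when a box is cut in two, it extends to a finitely
additive function on finite unions of these boxes, and $\mu([x,\infty))=g(x)$.
For any finite family of disjoint such sets $E_i\subset[x,\infty)$ we have
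\begin{equation}\label{E:family}
 \sum_i|\mu(E_i)|\le v(x).
\end{equation}
For bounded sets, pass to a common grid. In general, intersect the sets with $(0,R)$ and
let $R_1,\dots,R_d$ tend to infinity in turn; every vertex term involving some $R_j$
disappears, by the decay of $g$.

The sum in (i) equals $\mu(E)$ for a set $E\subset[x,\infty)$, because
\[
 \sum_{0\le k\le N}(-1)^k\chi_{[x+kh,\infty)}
 =\bigotimes_{j=1}^d\ \sum_{k_j=0}^{N_j}(-1)^{k_j}\chi_{[x_j+k_jh_j,\infty)}
\]
and each factor is the indicator of a finite union of intervals.
For (ii), apply \eqref{E:family} to the set $[x,\infty)\setminus[y,\infty)$ together with
the cells of any grid in $[y,\infty)$. For (iii), choose a bounded grid in $[x,\infty)$
whose sum exceeds $v(x)-\eta$. It misses $[y,\infty)$ once $\max_jy_j$ is large, and then
\eqref{E:family} gives $v(y)\le\eta$.
\end{proof}

Thus $V$ is nonincreasing in each $|x_j|$. Part (i) with $N=0$ and part (ii) give
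\begin{equation}\label{E:incr}
 |f(x)|\le V(x),\qquad |f(x)-f(tx)|\le V(x)-V(tx)\qquad(x\in\Rdo,\ t\ge\one).
\end{equation}
By (ii), the functions $v$, $v+\operatorname{Re}g$ and $v+\operatorname{Im}g$ are
coordinatewise nonincreasing. Hence they and all their sections are Lebesgue measurable.

\section{A pointwise bound for the Fourier transform}\label{S:FT}
Fix $\xi\in\Rdo$ and let $h=\pi/|\xi|$ be the vector of half-periods.

\begin{lemma}\label{L:fold}
If $0\le a<b$ and $g$ is integrable on the bounded box $(a,b)$, then
\[
 \Big|\int_{(a,b)}g(x)e^{ix\cdot\xi}dx\Big|\le\int_{(a,a+h)}v(x)\,dx.
\]
The same holds if some variables are frozen at positive values and both integrals are
taken in the others.
\end{lemma}
\begin{proof}
Translation by $kh$ multiplies $e^{ix\cdot\xi}$ by $(-1)^k$. So the left integral equals
\[
 \int_{(a,a+h)}e^{ix\cdot\xi}\sum_{k\ge0,\ x+kh<b}(-1)^kg(x+kh)\,dx.
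\]
Apply Lemma~\ref{L:var}(i), with $N_j=0$ for each frozen variable.
\end{proof}

The improper transform of \cite{Tok} is $\widehat f=\sum_{S\subseteq\{1,\dots,d\}}\widehat f_S$.
Here $\widehat f_S(\xi)$ is the integral of $f(x)e^{ix\cdot\xi}$ over the set where
$|x_j\xi_j|\ge1$ exactly for $j\in S$. The variables in $S$ are integrated first, orthant
by orthant, as iterated improper integrals, and the rest in the Lebesgue sense.
The standing assumption \cite[(7.3)]{Tok} is that $f$ is locally integrable and that $V$
is locally integrable in the remaining variables when at least one variable is frozen at
a nonzero value. Since $V$ is monotone, this is equivalent to
\begin{equation}\label{E:standing}
 f\in L^1_{loc}(\Rd),\qquad V\in L^1_{loc}(\Rd\setminus\{0\}).
\end{equation}
It holds, in particular, if $V\in L^1_{loc}(\Rd)$. Write $f_n=f\chi_{(-n,n)^d}$.

\begin{prop}\label{P:FT}
Under \eqref{E:standing}, $\widehat f(\xi)$ exists and equals $\lim_n\widehat{f_n}(\xi)$
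for every $\xi\in\Rdo$, and
\begin{equation}\label{E:H}
 |\widehat f(\xi)|\le\sup_n|\widehat{f_n}(\xi)|\le H(\xi):=\int_{(0,\pi/|\xi|)}V(x)\,dx.
\end{equation}
\end{prop}
\begin{proof}
The bound for $\widehat{f_n}$ is Lemma~\ref{L:fold} with $a=0$, summed over the orthants.
It remains to identify the limit. By reflection it suffices to treat the positive orthant,
and the piece $S=\emptyset$ is trivial. For $S\ne\emptyset$ put $a=1/|\xi_S|$, let $z$
denote the variables outside $S$, and set
\[
 J_S(R,z)=\int_{(a,R)}g(u,z)e^{iu\cdot\xi_S}du.
\]
By Lemma~\ref{L:fold}, the integral over any box with lower vertex $a'$ is at most
$v(a',z)\prod_{j\in S}h_j$ in modulus. Enlarging $R$ adds at most $d$ boxes, each with
$a'\ge a$ and $a'_j=R_j$ for some $j$. By Lemma~\ref{L:var}(iii), $J_S(R,z)$ therefore has
a limit $J_S(z)$ as $\min_jR_j\to\infty$, uniformly for $z\ge z_0>0$.

If $l=\max S$ and $S'=S\setminus\{l\}\ne\emptyset$, uniform convergence gives
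\[
 \lim_{R_{S'}\to\infty}J_S(R,z)=\int_{a_l}^{R_l}J_{S'}(t,z)e^{it\xi_l}dt,
\]
and this tends to $J_S(z)$ as $R_l\to\infty$. (The integral also exists in Riemann's
sense: by Lemma~\ref{L:var}(ii), $J_{S'}(\cdot,z)$ is a uniform limit of functions of
bounded variation.) By induction, $J_S(z)$ is the iterated improper integral.
Finally, $|J_S(R,z)|\le v(a,z)\prod_{j\in S}h_j$, which is locally integrable in $z$ by
\eqref{E:standing}. Dominated convergence shows that $\widehat f_S(\xi)$ exists and is
the limit of the corresponding piece of $\widehat{f_n}(\xi)$.
\end{proof}

For $f\in L^1$ the symbol $\widehat f$ denotes the ordinary transform, which is also
$\lim_n\widehat{f_n}$.

\section{A Hardy-type inequality}
Both main estimates use the operator
\[
 Pu(x)=\int_{\Rd}|u(y)|\prod_j\min\big(1,|x_jy_j|^{-1}\big)\,dy,\qquad x\in\Rdo.
\]

\begin{lemma}\label{L:P}
Let $1\le p\le q\le\infty$ and $0<\gamma_j<1$. Then
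\[
 \|w_\gamma Pu\|_{L^q(d^*x)}\lesssim\|w_{\one-\gamma}u\|_{L^p(d^*x)}.
\]
For $q=\infty$ the bound holds at every point of $\Rdo$.
\end{lemma}
\begin{proof}
With $K(t)=\prod_j\min(|t_j|^{\gamma_j},|t_j|^{\gamma_j-1})$ we have
\[
 w_\gamma(x)Pu(x)=\int_{\Rdo}K(xy)\,w_{\one-\gamma}(y)|u(y)|\,d^*y.
\]
After the substitution $y\mapsto1/y$ this is a convolution on the group $\Rdo$, and
$K\in L^r(d^*t)$ for all $1\le r\le\infty$. Apply Young's inequality
$\|K*F\|_q\le\|K\|_r\|F\|_p$, where $1+1/q=1/r+1/p$ \cite[Theorem 1.2.12]{Gra}.
For $q=\infty$ use H\"older's inequality.
\end{proof}

\section{The Pitt inequality}
\begin{thm}\label{T:pitt}
Let $1\le p\le q<\infty$, $\tau\le\kappa$ and $-1/q<\alpha_j<1-1/q$. If
$f\in GM(\Rdo;\tau,\kappa)$ and $\mathcal R(f)<\infty$, then $f$ is locally integrable,
$\widehat f$ exists on $\Rdo$, and
\[
 \|w_\alpha\widehat f\|_q\le\|w_\alpha H\|_q\lesssim\mathcal R(f).
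\]
\end{thm}
\begin{proof}
Put $u=w_\one|f|/W$. Inserting \eqref{E:GM} into the definition of $H$ and using Tonelli's
theorem, we get
\[
 H(\xi)\le C\int_{\Rd}\prod_j\min\Big(\frac\pi{|\xi_j|},m|y_j|\Big)\frac{|f(y)|}{W(y)}\,dy
 \lesssim Pu(\xi).
\]
Let $\gamma_j=\alpha_j+1/q\in(0,1)$. Since
$|t|^{2-\gamma_j-1/p}/(|t|^{\tau_j}+|t|^{\kappa_j})\le|t|^{\beta_j(t)}$, we have
$\|w_{\one-\gamma}u\|_{L^p(d^*x)}\le\mathcal R(f)$. Lemma~\ref{L:P} now shows that $H$ is
finite on $\Rdo$ and that
\[
 \|w_\alpha H\|_q=\|w_\gamma H\|_{L^q(d^*\xi)}\lesssim\mathcal R(f).
\]
Finiteness of $H$ means that $V\in L^1_{loc}(\Rd)$, so Proposition~\ref{P:FT} applies and
gives $|\widehat f|\le H$.
\end{proof}

\section{The signed Boas equivalence}\label{S:boas}
In this section and the next, $f\in GM(\Rdo;\one,\one)$ and
\[
 1\le p<\infty,\quad -1/p<\alpha_j<1-1/p,\quad \beta_j=1-2/p-\alpha_j,\quad s_j=\beta_j+1/p.
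\]
Then $0<s_j<1$ and $\|w_\beta u\|_p=\|w_su\|_{L^p(d^*x)}$. Condition \eqref{E:GM} and
Lemma~\ref{L:P} with $\gamma=s$ give, respectively,
\begin{gather}
 V(x)\le C\int_{|t|\ge\one/m}|f(tx)|\,d^*t,\label{E:GM1}\\
 \|w_\beta Pu\|_p+\sup_{\Rdo}w_sPu\lesssim\|w_\alpha u\|_p.\label{E:P1}
\end{gather}

\subsection{Smooth averages}
Fix a nonnegative $\varphi\in C_c^\infty(0,1)$ with integral one. For $0<\delta\le1$ let
\[
 \phi_\delta(t)=\prod_j\delta^{-1}\varphi\Big(\frac{t_j-1}\delta\Big),\qquad
 A_\delta f(x)=\int_{\Rd}f(tx)\phi_\delta(t)\,dt.
\]
Note that $|\widehat{\phi_\delta}(\eta)|\lesssim\delta^{-d}\prod_j\min(1,|\eta_j|^{-1})$.

\begin{lemma}\label{L:avg}
If $f\in L^1$ or $\|w_\beta f\|_p<\infty$, then for all $x\in\Rdo$ and $0<\delta\le1$,
\begin{equation}\label{E:parseval}
 A_\delta f(x)=(2\pi)^{-d}\int_{\Rd}\widehat f(\xi)\,\overline{\widehat{\phi_\delta}(x\xi)}\,d\xi.
\end{equation}
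Whenever \eqref{E:parseval} holds, we have, with $c=c(d)$,
\begin{equation}\label{E:key}
 |f(x)|\le c\,\delta^{-d}P\widehat f(x)+V(x)-V((1+\delta)x).
\end{equation}
\end{lemma}
\begin{proof}
For $f\in L^1$, \eqref{E:parseval} is Parseval's formula with the test function
$\phi_\delta(\cdot/x)/w_\one(x)$. If $\|w_\beta f\|_p<\infty$, apply it to $f_n$ and let
$n\to\infty$. The convergence is dominated, because $|\widehat{f_n}|\le H$ and
$PH(x)<\infty$ by Theorem~\ref{T:pitt} and \eqref{E:P1}.

By \eqref{E:parseval}, $|A_\delta f|\le c\,\delta^{-d}P\widehat f$. Since $\phi_\delta$ is
a probability density on $[1,1+\delta]^d$, \eqref{E:incr} gives
$|f(x)-A_\delta f(x)|\le V(x)-V((1+\delta)x)$.
\end{proof}

\subsection{Absorption}
To cover $L^1$ data, whose spatial norm is not yet known to be finite, we allow truncated
power weights.

\begin{lemma}\label{L:abs}
Let $\theta>0$ and $\omega(x)=\prod_j\omega_j(|x_j|)$, where each $\omega_j(r)$ is a
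minimum of finitely many functions $br^\nu$ with $b>0$ and $\theta\le\nu\le2$. Put
$\|u\|_\omega=\|\omega u\|_{L^p(d^*x)}$. If \eqref{E:key} holds for all $x,\delta$ and
$\|f\|_\omega<\infty$, then $\|f\|_\omega\lesssim\|P\widehat f\|_\omega$, with a constant
depending only on $d,p,\theta,C,m$.
\end{lemma}
\begin{proof}
The form of $\omega$ and the invariance of $d^*x$ give, for $t\in\Rdo$ and $\lambda\ge1$,
\[
 \|u(t\,\cdot)\|_\omega\le\prod_j\max(|t_j|^{-\theta},|t_j|^{-2})\,\|u\|_\omega,\qquad
 \|u(\lambda\,\cdot)\|_\omega\ge\lambda^{-2d}\|u\|_\omega.
\]
By the first inequality, \eqref{E:GM1} and Minkowski's integral inequality,
$\|V\|_\omega\le L\|f\|_\omega<\infty$, where $L=L(d,\theta,C,m)$.
Let $\lambda=1+\delta$. As $0\le V(\lambda x)\le V(x)$, the second inequality yields
\[
 \|V-V(\lambda\,\cdot)\|_\omega^p\le\|V\|_\omega^p-\|V(\lambda\,\cdot)\|_\omega^p
 \le(1-\lambda^{-2dp})\|V\|_\omega^p.
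\]
Taking norms in \eqref{E:key}, we obtain
\[
 \|f\|_\omega\le c\,\delta^{-d}\|P\widehat f\|_\omega+L(1-\lambda^{-2dp})^{1/p}\|f\|_\omega.
\]
Choose $\delta$ so that the last coefficient is at most $1/2$.
\end{proof}

\begin{thm}\label{T:boas}
Let $f\in GM(\Rdo;\one,\one)$ be real or complex valued, and suppose that
$\|w_\beta f\|_p<\infty$ or $f\in L^1(\Rd)$. Then
$\|w_\alpha\widehat f\|_p\asymp\|w_\beta f\|_p$. In particular, for $f\in L^1$ either norm
is finite if and only if the other is.
\end{thm}
\begin{proof}
Theorem~\ref{T:pitt} with $q=p$ gives $\lesssim$. For the reverse inequality, apply
Lemmas~\ref{L:avg} and~\ref{L:abs} with $\theta=\min_js_j$ and
\[
 \omega^{(n)}(x)=\prod_j\min\big(|x_j|^{s_j},\,n|x_j|^2\big),\qquad\omega^{(n)}\uparrow w_s.
\]
The norm $\|f\|_{\omega^{(n)}}$ is finite. This is clear if $\|w_\beta f\|_p<\infty$.
If $f\in L^1$, it follows from $s_j<1$ and the bound
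$|f|\le V\le Cm^d\|f\|_1/w_\one$ given by \eqref{E:GM}. Hence, by \eqref{E:P1},
\[
 \|f\|_{\omega^{(n)}}\lesssim\|P\widehat f\|_{\omega^{(n)}}
 \le\|w_\beta P\widehat f\|_p\lesssim\|w_\alpha\widehat f\|_p
\]
uniformly in $n$. Monotone convergence finishes the proof.
\end{proof}

\section{The converse for nonintegrable data}\label{S:open}
The proofs of \eqref{E:pitt} and \eqref{E:boas} are now complete. In this section we
remove the a priori hypothesis from Theorem~\ref{T:boas}.

\begin{thm}\label{T:open}
Let $f\in GM(\Rdo;\one,\one)$ satisfy \eqref{E:standing}. If
$\|w_\alpha\widehat f\|_p<\infty$, then $\|w_\beta f\|_p<\infty$. Consequently
\eqref{E:boas} holds, with the constants of Theorem~\ref{T:boas}.
\end{thm}
\begin{proof}
Constants in this proof may depend on $f$. By \eqref{E:P1}, $P\widehat f\lesssim1/w_s$.

\emph{Step 1: Parseval's formula.}
Up to a null set, $(0,n)^d$ is the union of $(0,1)^d$ and $d$ disjoint boxes whose lower
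vertices are the unit vectors $e_j$. By Lemma~\ref{L:fold},
\[
 |\widehat{f_n}(\xi)|\le\int_{(-1,1)^d}|f|+\sum_j\int_{(0,\pi/|\xi|)}V(e_j+x)\,dx
 \lesssim\prod_j(1+|\xi_j|^{-1}).
\]
For the last bound, cover $(0,\pi/|\xi|)$ by unit cubes and use \eqref{E:standing} and the
monotonicity of $V$.

Fix $\delta$ and let $D(x)$ be the difference of the two sides of \eqref{E:parseval}, so
that $|D|\lesssim V+\delta^{-d}/w_s$. For $T>1$ and $\epsilon\in\{0,1\}^d$ write
$T^\epsilon=(T^{\epsilon_1},\dots,T^{\epsilon_d})$. The function
$\xi\mapsto\sum_\epsilon(-1)^\epsilon\widehat{\phi_\delta}(T^\epsilon x\xi)$ is a product
of one-variable Schwartz functions vanishing at zero. It is therefore integrable against
$\prod_j(1+|\xi_j|^{-1})$, and Parseval's formula for $f_n$ gives, by dominated convergence,
\[
 \sum_\epsilon(-1)^\epsilon D(T^\epsilon x)=0.
\]
As $T\to\infty$, each term with $\epsilon\ne0$ tends to zero by Lemma~\ref{L:var}(iii).
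Thus $D=0$, and \eqref{E:key} holds for all $x$ and $\delta$.

\emph{Step 2: a power bound for $V$.}
Let $M(x)=\int_{[1,2]^d}|f(tx)|\,d^*t$ and $\lambda=1+\delta$. By dilation invariance,
\[
 \int_{[1,2]^d}\big(V(tx)-V(\lambda tx)\big)\,d^*t
 \le\int_{[1,2]^d\setminus[\lambda,2\lambda]^d}V(tx)\,d^*t\le d\,\delta\,V(x).
\]
So \eqref{E:key} gives the interpolation inequality
\begin{equation}\label{E:interp}
 M(x)\lesssim\delta^{-d}/w_s(x)+\delta V(x),\qquad0<\delta\le1.
\end{equation}
Put $\rho=\min_js_j/(d+1)$ and $\Omega(x)=\prod_j\max(|x_j|^{-1},|x_j|^{-\rho})$.
We claim that $M\lesssim\Omega$. If all $|x_j|<1$, this follows from $f\in L^1_{loc}$.
Otherwise let $x'_j=\min(1,|x_j|)$. Then $V(x)$ is at most the mean of $V$ over
$(x'/2,x')$, and this box lies in $(0,1)^d\setminus(0,1/2)^d$. By \eqref{E:standing},
$V(x)\lesssim\prod_j\max(1,|x_j|^{-1})$. The choice $\delta=\prod_j\min(1,|x_j|^{-\rho})$
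in \eqref{E:interp} now proves the claim. Splitting \eqref{E:GM1} into dyadic boxes, we get
\[
 V(x)\le C\sum_{\sigma\in\{-1,1\}^d}\ \sum_{k\in\mathbb N_0^d}M(\sigma2^kx/m)
 \lesssim\Omega(x)\sum_k\prod_j2^{-\rho k_j}\lesssim\Omega(x).
\]

\emph{Step 3: absorption.}
Since $|f|\lesssim\Omega$, the norm of $f$ is finite for each of the weights
\[
 \omega^{(n)}(x)=\prod_j\min\big(|x_j|^{s_j},\,n|x_j|^2,\,n|x_j|^{\rho/2}\big),
 \qquad\omega^{(n)}\uparrow w_s.
\]
Lemma~\ref{L:abs} with $\theta=\rho/2$ and \eqref{E:P1} bound these norms uniformly in
$n$. Hence $\|w_\beta f\|_p<\infty$, and Theorem~\ref{T:boas} applies.
\end{proof}

\end{document}
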